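\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{introdef}[introthm]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{}

\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Fitt}{Fitt}
\newcommand{\m}{\mathfrak m}
\newcommand{\ma}{\mathfrak a}
\newcommand{\ldepth}[1]{\operatorname{lift.depth}_{\varphi}(#1)}
\newcommand{\ldim}[1]{\operatorname{lift.dim}_{\varphi}(#1)}

\title[Liftable depth and dimension]{A short proof of the lifting system criteria for liftable depth and dimension}
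\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{lifting systems, liftable depth, liftable dimension, adic completion, annihilators}

\begin{document}

\begin{abstract}
Let $R\twoheadrightarrow S=R/\ma$ be a surjection of noetherian local rings, with $R$ complete in the $\ma$-adic topology. Katz, KC, Mohana Sundaram, Soto Levins, and Watson characterized the \textit{liftable depth} and \textit{liftable dimension} of a finite length $S$-module by means of \textit{lifting systems}. We give a short and elementary proof of their theorem. It uses neither the Mittag-Leffler condition nor $\varprojlim^1$, and involves no computation with minors. It also shows that annihilators can replace Fitting ideals in the criterion for dimension, which answers a question of these authors.
\end{abstract}
\maketitle

\section{Introduction}

Let $\varphi\colon R\twoheadrightarrow S=R/\ma$ be a surjection of noetherian local rings and $M$ an $S$-module of finite length. A \textit{naive lift} of $M$ is a finitely generated $R$-module $L$ with $L/\ma L\cong M$. One such module is $M$ itself, and one would like to know whether there are others of larger depth or dimension. Following \cite{KKMSW}, we write $\ldepth{M}$ and $\ldim{M}$ for the largest depth and the largest dimension of a naive lift of $M$.

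Both numbers are tied to older lifting problems. When $M\neq0$ and $\pdim_RS$ is finite, Auslander's formula \cite[Theorem 1.2]{Aus} gives $\ldepth{M}\leq\pdim_RS$. Equality means that some naive lift is Tor-independent of $S$, which is liftability in the classical sense; see \cite{ADS,BE,Hoc}. When $R$ is regular, Serre's inequality \cite[Ch.~V, Theorem 3]{Ser} gives $\ldim{M}\leq\dim R-\dim S$. Here equality means that $M$ is \textit{Serre liftable}, a notion due to KC and Soto Levins \cite{KS} and studied further in \cite{ST}.

Building on work of Auslander--Ding--Solberg \cite[Theorem 1.2]{ADS}, Katz, KC, Mohana Sundaram, Soto Levins, and Watson \cite{KKMSW} described both invariants using only modules of finite length. Their description rests on the following notion.

\begin{introdef}
A \textit{lifting system} for $M$ along $\varphi$ is a sequence $\{M_n\}_{n\geq1}$ of finite length $R$-modules with $M_1=M$ and $\ma^nM_n=0$, together with isomorphisms $M_{n+1}/\ma^nM_{n+1}\cong M_n$. These give transition maps $M_{n+1}\to M_n$, and $L=\varprojlim M_n$ is the \textit{associated lift}.
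\end{introdef}

We write $h(n)\approx n^d$ if, for $n\gg0$, the function $h$ lies between two polynomials of degree $d$ with positive leading coefficients. At most one $d$ has this property. The main theorem of \cite{KKMSW} is the following.

\begin{introthm}\label{main}
Let $\varphi\colon R\twoheadrightarrow S=R/\ma$ be a surjection of noetherian local rings such that $R$ is $\ma$-adically complete. Let $M$ be an $S$-module of finite length and $r\geq0$ an integer.
\begin{enumerate}
\item Assume $\pdim_RS<\infty$. Then $\ldepth{M}\geq r$ if and only if some lifting system $\{M_n\}_{n\geq1}$ for $M$ satisfies
\[\varprojlim_n\Tor_i^R(M_n,S)=0\quad\text{for all } i>\pdim_RS-r.\]
The lift $L$ associated to any such system is a naive lift with $\depth L\geq r$.
\item One has $\ldim{M}\geq r$ if and only if some lifting system $\{M_n\}_{n\geq1}$ for $M$ satisfies
\[\ell_R(R/\Fitt_0^R(M_n))\approx n^d\quad\text{for an integer } d\geq r.\]
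The lift $L$ associated to any such system is a naive lift with $\dim L=d\geq r$. In particular, $\dim L=r$ forces $d=r$.
\end{enumerate}
\end{introthm}

\subsection*{New results}
We give a simpler proof of Theorem~\ref{main}. As in \cite{KKMSW}, the plan is to show that $L$ is a naive lift and then compute its depth and dimension. Each of these three steps comes down to one formula.

First, the identity \eqref{kernels} shows at once that $L$ is finitely generated and that $L/\ma^nL\cong M_n$. It replaces the appendix of \cite{KKMSW}, where the two statements are proved separately, with three applications of the Mittag-Leffler condition and the snake lemma. Second, \eqref{torkernel} writes $\Tor$ as a kernel, and kernels always commute with inverse limits. This replaces the Milnor exact sequence and the vanishing of $\varprojlim^1$ in \cite[3.2]{KKMSW}. Third, the inequalities \eqref{squeeze} come directly from annihilators, so the expansion in higher Fitting ideals of \cite[Lemma 4.2]{KKMSW} is not needed. They also settle the question left open in \cite[Remark 4.4]{KKMSW}; see Corollary~\ref{anncor}.

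Beyond Nakayama's lemma and the basic properties of support, depth, and $\Tor$, the proof quotes three textbook facts, stated in \ref{complete}, \ref{fitting}, and \ref{samuel}. All three are also used in \cite{KKMSW}. That paper quotes Auslander's formula as well; we prove the case that is needed.

The devices in the first two steps are classical. The statement of Proposition~\ref{lift} goes back at least to \cite[Ch.~0, \S7.2]{EGA1}, and Yekutieli \cite[Theorem 1.8]{Yek} proves a version for arbitrary modules by a Mittag-Leffler argument. Our proof is the successive approximation behind the complete form of Nakayama's lemma \cite[Theorem 8.4]{Mat}, started at an arbitrary stage. The description of homology as a kernel, and its use with completions, come from the theory of cohomology and base change; see \cite[\S7.4]{EGA3} and \cite[III.12]{Har}.

\section{Lifting systems}

In this section we show that naive lifts and associated lifts are the same modules. From now on $R$, $\ma$, $S$, and $M$ are as in Theorem~\ref{main}, and $\m$ is the maximal ideal of $R$.

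If $M=0$, then all naive lifts and lifting systems are zero by Nakayama's lemma. With the conventions $\depth0=\infty$ and $\dim0=-\infty$, both conditions in Theorem~\ref{main}(1) then hold and both conditions in Theorem~\ref{main}(2) fail. So we assume $M\neq0$.

\begin{chunk}\label{complete}
Since $R$ is noetherian and $\ma$-adically complete, the natural map $X\to\varprojlim X/\ma^nX$ is bijective for every finitely generated $R$-module $X$; see \cite[Theorem 8.7]{Mat}.
\end{chunk}

\begin{proposition}\label{lift}
The lift $L$ associated to a lifting system $\{M_n\}_{n\geq1}$ for $M$ is finitely generated, and the projections induce isomorphisms $L/\ma^nL\cong M_n$. In particular, $L$ is a naive lift of $M$. Up to isomorphism, every naive lift of $M$ arises in this way.
\end{proposition}

\begin{proof}
Put $M_0=0$, so that $M_{n+1}\to M_n$ is surjective with kernel $\ma^nM_{n+1}$ for every $n\geq0$. Each projection $L\to M_n$ is then surjective; let $K_n$ be its kernel. Choose a free module $F$ of finite rank and a map $\pi\colon F\to L$ such that $F$ maps onto $M_1$. For $n\geq1$ the map $M_{n+1}\to M_n$ is an isomorphism modulo $\ma$, so by Nakayama's lemma $F$ maps onto every $M_n$. We claim that
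\begin{equation}\label{kernels}
K_n=\pi(\ma^nF)\quad\text{for all } n\geq0.
\end{equation}
For $n=0$ this says that $\pi$ is surjective, and then for $n\geq1$ it says that $K_n=\ma^nL$. So the claim gives the first assertion.

The inclusion $\supseteq$ holds because $\ma^nM_n=0$. Let $x\in K_n$. Its image in $M_{n+1}$ lies in $\ma^nM_{n+1}$, which is the image of $\ma^nF$. Hence $x-\pi(v_n)\in K_{n+1}$ for some $v_n\in\ma^nF$. Repeating this step gives elements $v_j\in\ma^jF$ with
\[x-\pi(v_n+\dots+v_j)\in K_{j+1}\quad\text{for all } j\geq n.\]
Since $F$ is complete, some $v\in F$ is congruent to $v_n+\dots+v_j$ modulo $\ma^{j+1}F$ for all $j\geq n$. Then $v\in\ma^nF$ and $x-\pi(v)\in\bigcap_{j\geq n}K_{j+1}=0$, which proves \eqref{kernels}.

Finally, let $N$ be a naive lift of $M$. Each $N/\ma^nN$ has the same support as $M$, so it has finite length. These modules form a lifting system for $M$, whose limit is $N$ by \ref{complete}.
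\end{proof}

We will return to the following example at the end of the next two sections.

\begin{example}\label{running}
Let $R=k[[x,y]]$ with $k$ a field, $\ma=(y)$, and $M=S/(x^2)$. Then $M_n=R/(x^2,xy,y^n)$ and $M_n'=R/(x^2,y^n)$ define two lifting systems for $M$, with associated lifts $L=R/(x^2,xy)$ and $L'=R/(x^2)$. Note that $L$ needs two relations over $R$, while $M$ needs only one over $S$. Thus Proposition~\ref{lift} cannot be proved just by perturbing the entries of a given presentation matrix of $M$; compare \cite[Lemma 2.3]{KKMSW}.
\end{example}

\section{Liftable depth}

In this section we prove Theorem~\ref{main}(1). Let $P$ be the minimal free resolution of $S$ over $R$, with $P_i=0$ for $i<0$.

\begin{lemma}\label{torlimit}
If $L$ is the lift associated to a lifting system $\{M_n\}_{n\geq1}$, then
$\varprojlim_n\Tor_i^R(M_n,S)\cong\Tor_i^R(L,S)$ for all $i$.
\end{lemma}

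\begin{proof}
Set $C=\coker(P_{i+1}\to P_i)$. For any $R$-module $X$, right exactness identifies $X\otimes_RC$ with $X\otimes_RP_i$ modulo boundaries. Hence, naturally in $X$,
\begin{equation}\label{torkernel}
\Tor_i^R(X,S)=\ker(X\otimes_RC\to X\otimes_RP_{i-1}).
\end{equation}
For $Y$ finitely generated, Proposition~\ref{lift} and \ref{complete} give natural isomorphisms
\[\varprojlim(M_n\otimes_RY)\cong\varprojlim\,(L\otimes_RY)/\ma^n(L\otimes_RY)\cong L\otimes_RY.\]
Apply this to $Y=C$ and $Y=P_{i-1}$. Since inverse limits commute with kernels, the lemma follows from \eqref{torkernel}.
\end{proof}

The next lemma is a case of Auslander's formula \cite[Theorem 1.2]{Aus}. We include the standard induction.

\begin{lemma}\label{auslander}
Assume that $p=\pdim_RS$ is finite. Let $X\neq0$ be a finitely generated $R$-module such that $X/\ma X$ has finite length, and let $q(X)$ be the largest $i$ with $\Tor_i^R(X,S)\neq0$. Then $q(X)=p-\depth X$.
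\end{lemma}

\begin{proof}
Since $X/\ma X\neq0$, the number $q=q(X)$ exists and $0\leq q\leq p$. We induct on $\depth X$. If $\depth X=0$, then the socle of $X\otimes_RP_p$ is nonzero, and it consists of cycles because $P$ is minimal. As $P_{p+1}=0$, this gives $q=p$.

Otherwise choose $x\in\m$ regular on $X$. The long exact sequence coming from $0\to X\xrightarrow{x}X\to X/xX\to0$ shows that $\Tor_i^R(X/xX,S)$ vanishes for $i>q+1$, and that for $i=q+1$ it is the kernel of $x$ on $\Tor_q^R(X,S)$. The nonzero module $\Tor_q^R(X,S)$ is killed by the $\m$-primary ideal $\ma+\ann_RX$, hence by a power of $x$, so this kernel is nonzero. Thus $q(X/xX)=q+1$. Since $\depth X/xX=\depth X-1$, we are done by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $\{M_n\}_{n\geq1}$ be any lifting system for $M$, with associated lift $L$. By Lemmas~\ref{torlimit} and~\ref{auslander}, the largest $i$ with $\varprojlim_n\Tor_i^R(M_n,S)\neq0$ is $\pdim_RS-\depth L$. So the system satisfies the vanishing condition exactly when $\depth L\geq r$. By Proposition~\ref{lift}, the modules $L$ obtained this way are precisely the naive lifts of $M$.
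\end{proof}

\begin{example}
In Example~\ref{running} one has $\pdim_RS=1$ and $\Tor_1^R(X,S)=(0:_Xy)$. For $X=M_n$ this module has basis $x,y^{n-1}$, and the inverse limit is $kx$. For $X=M_n'$ it is $y^{n-1}M_n'$, and the transition maps are zero. Accordingly $\depth L=0$ and $\depth L'=1$.
\end{example}

\section{Liftable dimension}

In this section we prove Theorem~\ref{main}(2). We first recall two facts about a finitely generated $R$-module $X$.

\begin{chunk}\label{fitting}
If $\mu$ elements generate $X$, then $(\ann_RX)^\mu\subseteq\Fitt_0^R(X)\subseteq\ann_RX$; see \cite[Proposition 20.7]{Eis}.
\end{chunk}

\begin{chunk}\label{samuel}
If $X\neq0$ and $X/\ma X$ has finite length, then for $n\gg0$ the function $\ell_R(X/\ma^nX)$ is a polynomial in $n$ of degree $\dim X$. This is the Hilbert--Samuel theorem \cite[\S13, Theorem 13.4]{Mat} over the ring $R/\ann_RX$. The leading coefficient is positive because the values are.
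\end{chunk}

\begin{lemma}\label{growth}
Let $L$ be the lift associated to a lifting system $\{M_n\}_{n\geq1}$ for $M$, and set $I_n=\Fitt_0^R(M_n)$ and $J_n=\ann_RM_n$. Then
\[\ell_R(R/I_n)\approx n^{\dim L}\quad\text{and}\quad\ell_R(R/J_n)\approx n^{\dim L}.\]
\end{lemma}

\begin{proof}
By Proposition~\ref{lift}, $L$ has a finite number $\mu\geq1$ of generators and $M_n\cong L/\ma^nL$. Put $J=\ann_RL$ and $T=R/J^\mu$. Since $J+\ma^n\subseteq J_n$, we get from \ref{fitting} that
\[J^\mu+\ma^{\mu n}\subseteq J_n^\mu\subseteq I_n\subseteq J_n.\]
Also $M_n$ is a quotient of $(R/J_n)^{\oplus\mu}$. Therefore
\begin{equation}\label{squeeze}
\tfrac1\mu\,\ell_R(L/\ma^nL)\leq\ell_R(R/J_n)\leq\ell_R(R/I_n)\leq\ell_R(T/\ma^{\mu n}T).
\end{equation}
The modules $T$ and $L$ have the same support, so $\dim T=\dim L$ and $T/\ma T$ has finite length. By \ref{samuel}, for $n\gg0$ both ends of \eqref{squeeze} are polynomials in $n$ of degree $\dim L$ with positive leading coefficients.
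\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
By Lemma~\ref{growth}, a lifting system with associated lift $L$ satisfies $\ell_R(R/\Fitt_0^R(M_n))\approx n^d$ exactly when $d=\dim L$. By Proposition~\ref{lift}, the modules $L$ obtained this way are precisely the naive lifts of $M$.
\end{proof}

\begin{example}
The modules in Example~\ref{running} are cyclic, so their zeroth Fitting ideals have colengths $\ell_R(M_n)=n+1$ and $\ell_R(M_n')=2n$. Accordingly $\dim L=\dim L'=1$.
\end{example}

\section{Applications and examples}

The proof of Theorem~\ref{main} is now complete. In this section we record a consequence of the argument and show that completeness is needed.

\subsection{Annihilators in place of Fitting ideals}
It is observed in \cite[Remark 4.4]{KKMSW} that condition (2) below implies condition (1), and the reverse implication is left open.

\begin{corollary}\label{anncor}
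In the setting of Theorem~\ref{main}, the following are equivalent.
\begin{enumerate}
\item $\ldim{M}\geq r$.
\item Some lifting system for $M$ satisfies $\ell_R(R/\ann_RM_n)\approx n^r$.
\item Some lifting system for $M$ satisfies $\ell_R(R/\ann_RM_n)\approx n^d$ with $d\geq r$.
\end{enumerate}
\end{corollary}

\begin{proof}
All three conditions fail when $M=0$, so assume $M\neq0$. Conditions (1) and (3) are equivalent by Proposition~\ref{lift} and Lemma~\ref{growth}, and (2) implies (3). By the same two results, to deduce (2) from (1) we only need a naive lift of dimension exactly $r$.

Let $L$ be a naive lift with $\dim L>r$. No minimal prime of $\Supp L$ contains $\ma$, since $L/\ma L$ has finite length and $\dim L>0$. Choose $a\in\ma$ outside all these primes. Then $L/aL$ is a naive lift of $M$ of dimension $\dim L-1$. Repeating this step, we reach dimension $r$.
\end{proof}

\subsection{The completeness hypothesis}
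Both criteria in Theorem~\ref{main} can fail when $R$ is not $\ma$-adically complete.

\begin{example}
Let $R$ be the local ring at the origin of the complex nodal cubic $y^2=x^2(1+x)$, a domain of dimension one. Take $\ma=(x)$ and $M=\mathbb C$, so that $S=\mathbb C[y]/(y^2)$ and $\pdim_RS=1$. The map $R\to\mathbb C[[x]]$ with $y\mapsto x\sqrt{1+x}$ makes $M_n=\mathbb C[[x]]/(x^n)$ a lifting system of cyclic $R$-modules. One has $\ell_R(R/\Fitt_0^R(M_n))=n$, and the transition maps on $\Tor_1^R(M_n,S)=x^{n-1}M_n$ are zero. So this system meets both criteria with $r=1$.

However, a naive lift of $M$ is cyclic by Nakayama's lemma, and it is not isomorphic to $R$ because $S\not\cong M$. It is therefore a proper quotient of $R$, and has depth and dimension zero.
\end{example}

\end{document}
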